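\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\title{A Short Proof of Walter's Irreducibility Theorem\\
for Moduli Spaces of Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $H$ be an ample divisor on a smooth projective surface $S$ with
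$H\cdot K_S<0$. We give a short proof that every nonempty moduli scheme
$M_{S,H}(r,c_1,c_2)$ of semistable sheaves is irreducible and normal. This
contains Walter's theorem on birationally ruled surfaces. The proof applies
Mukai's Chern class argument to a smooth projective space of sheaves equipped
with a section, and it makes no use of a ruling.\bigskip
\end{abstract}

Let $S$ be a birationally ruled surface with fiber class $f$, and let $H$ be an
ample divisor with $H\cdot(K_S+f)<0$. Walter \cite[Theorem 1]{W} proved that the
nonempty moduli schemes of $H$-semistable sheaves on $S$ are irreducible and
normal, and smooth at the stable points. His proof passes through the stack of
prioritary sheaves. On a geometrically ruled surface he determines the
restrictions of a general sheaf to the fibers, and then uses a Beilinson
resolution and deformations of filtered sheaves to reduce to the irreducibility
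of stacks of sheaves on the base curve. The other surfaces are reached by
induction on the number of blowups.

In this paper we replace these steps by the comparison of two Chern numbers. We
work over an algebraically closed field $k$ of any characteristic. Points are
closed points, semistability is that of Gieseker and Maruyama, and Chern classes
on $S$ are taken modulo numerical equivalence, as in \cite{W}.

\begin{theorem}\label{main}
Let $H$ be an ample divisor on a smooth connected projective surface $S$, and
assume $H\cdot K_S<0$. Fix $v=(r,c_1,c_2)$ with $r\geq1$, and let $M=M_{S,H}(v)$
be the moduli scheme of $H$-semistable torsion-free sheaves with these
invariants. Then $M$ is either empty or irreducible and normal, and its stable
locus $M^s$ is smooth.
\end{theorem}

Since $H\cdot f>0$, Walter's hypothesis implies ours, so Theorem~\ref{main}
contains his theorem in full. The class $v$ need not be primitive, $H$ need not
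be generic, and $M^s$ may be empty.

The method is to add a section to each sheaf. Call a sheaf \emph{of type $v$} if
it is torsion-free and $H$-semistable with invariants $v$. These sheaves form a
bounded family, and twisting by a multiple of $H$ does not change $M$. We may and
will therefore assume:
\begin{itemize}
\item[$(*)$] Every sheaf of type $v$ is globally generated and has no higher
cohomology, and the dimension $N$ of its space of sections is at least $r^2$.
\end{itemize}
Let $\cA$ be the category consisting of $0$ and the semistable sheaves with the
same reduced Hilbert polynomial as $v$. It is closed under kernels, images,
cokernels and extensions of coherent sheaves, and its simple objects are its
stable sheaves. A \emph{cyclic pair} $(\cE,s)$ is a sheaf $\cE$ of type $v$ with
a section $s\in H^0(\cE)$ which lies in no subsheaf $\cE'\subsetneq\cE$ belonging
to $\cA$. The irreducibility of $M$ will come from:

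\begin{proposition}\label{pairs}
Under the hypotheses of Theorem~\ref{main} and $(*)$, the isomorphism classes of
cyclic pairs are the points of a smooth projective scheme $P$, which is
irreducible if it is nonempty.
\end{proposition}

We first obtain $P$ from the usual construction of $M$. Then we attach to each
$x\in P$ a vector bundle of rank $\dim P$ with a section vanishing only at $x$.
The top Chern class of this bundle detects the component containing $x$, but by
Riemann--Roch it is numerically independent of $x$. So there is only one
component.

This way of proving connectedness is due to Mukai \cite{Mu}. It was extended by
Kaledin, Lehn and Sorger \cite{KLS} and by Markman \cite[Corollary 10]{Mk}, who
uses the formula of Ellingsrud--Str\o mme \cite{ES} and Beauville \cite{B} for
the class of the diagonal. It requires a complete component made up of stable
sheaves, so by itself it does not give Walter's theorem. Yoshioka \cite{Y}
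recently combined it with a blowup of $S$ to show that the space of $\mu$-stable
vector bundles is irreducible when $H\cdot K_S<0$. On geometrically ruled
surfaces he then reaches all $\mu$-semistable sheaves by wall-crossing and
dimension estimates.

Cyclic pairs are the stable pairs of Joyce and Song \cite[\S5.4]{JS}. Their
moduli spaces go back to Le Potier \cite{LP} (see also \cite{Li}), and our
construction is the analogue of the smooth models of Engel and Reineke \cite{ER}.
Kononov, Lim, Moreira and Pi \cite{KLMP} cut out the diagonal of a space of pairs
by a section of a vector bundle, in order to find generators for the cohomology
of stacks of one-dimensional sheaves on $\mathbf{P}^2$. Our bundle and section
are an elementary version of theirs. The contribution of this paper is to run
Mukai's argument on $P$ instead of $M$. Strictly semistable sheaves then need no
separate treatment, and the proof needs no stacks, blowups, codimension estimates
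or previously known irreducibility theorem for moduli spaces. It does not recover
Walter's auxiliary proposition on prioritary sheaves or his description of the
general sheaf.

\section{Proof of the Theorem}

Let $V$ be a vector space of dimension $N$ and let $G=\mathrm{GL}(V)$. A
one-parameter subgroup $\lambda$ of $G$ is the same as a grading
$V=\bigoplus V_a$, where $\lambda(z)$ acts on $V_a$ by $z^a$. Put
$w(\lambda)=\sum a\dim V_a$. We recall two standard facts, in which the sign of
$H\cdot K_S$ plays no part.

\medskip
\noindent(A) \emph{The construction of $M$} (\cite[\S4.3 and Lemma 4.4.3]{HL};
see \cite{Ma,La} for positive characteristic). Let $Q$ be the open subscheme of
the Quot scheme formed by the quotients $\rho\colon V\otimes\cO_S\to\cE$ with
$\cE$ of type $v$ and $V\to H^0(\cE)$ bijective. Let $G$ act by
$g\cdot\rho=\rho\circ g^{-1}$. If the twist in $(*)$ is large enough, as we
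assume, then the projective scheme $M$ is a good quotient of $Q$. In particular
$Q\to M$ is affine and $\cO_M$ is the sheaf of invariants. Over $M^s$ this map is
a principal $\mathrm{PGL}(V)$-bundle. If $\cE_a\subset\cE$ is the subsheaf
generated by $\bigoplus_{b\geq a}V_b$, then in the Quot scheme
\[
\lim_{z\to0}\lambda(z)\cdot\rho
=\bigoplus_a\bigl(V_a\otimes\cO_S\to\cE_a/\cE_{a+1}\bigr).
\]

\noindent(B) \emph{The Hilbert--Mumford criterion} (\cite[\S2]{K},
\cite[Proposition 0.9 and Corollary 2.5]{MFK}). Let $G$ act on an affine scheme
$X$ of finite type, and linearize the action by the character $\det$. A point $x$
is semistable (resp.\ stable) if and only if $w(\lambda)\geq0$ (resp.\ $>0$) for
every nontrivial $\lambda$ such that $\lim_{z\to0}\lambda(z)\cdot x$ exists in
$X$. The quotient $X^{ss}\git G$ is the Proj of the ring of semi-invariants and
is projective over $X\git G$. If all semistable points are stable and have
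trivial stabilizer group scheme, then $X^{ss}\to X^{ss}\git G$ is a principal
$G$-bundle.

\medskip
We need three lemmas. The hypothesis on $H$ enters only through the first.

\begin{lemma}\label{smooth}
Let $\cK$ be the kernel of a point $\rho\colon V\otimes\cO_S\to\cE$ of $Q$, and
let $\cF$ be of type $v$. Then $\cK$ is locally free, $\Ext^i(\cK,\cF)=0$ for
$i>0$, and $e:=\dim\Hom(\cK,\cF)$ depends only on $v$. The scheme $Q$ is smooth
of pure dimension $e$.
\end{lemma}

\begin{proof}
A torsion-free sheaf on a smooth surface has homological dimension at most $1$,
so $\cK$ is locally free. By $(*)$ we have
$\Ext^i(\cK,\cF)\cong\Ext^{i+1}(\cE,\cF)$ for $i>0$. This vanishes for $i\geq2$.
For $i=1$ it is dual to $\Hom(\cF,\cE(K_S))$, which vanishes because both sheaves
are semistable and $\mu_H(\cE(K_S))=\mu_H(\cF)+H\cdot K_S<\mu_H(\cF)$. Thus
$e=\chi(\cK,\cF)$, which depends only on $v$ by Riemann--Roch. Finally, the
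tangent space of $Q$ at $\rho$ is $\Hom(\cK,\cE)$, and the obstructions lie in
$\Ext^1(\cK,\cE)=0$ \cite[Proposition 2.2.8]{HL}.
\end{proof}

\begin{lemma}\label{cyclic}
{\rm(i)} Let $(\cE,s)$ and $(\cF,t)$ be cyclic pairs and let
$\phi\in\Hom(\cE,\cF)$. If $\phi(s)=0$, then $\phi=0$. If $\phi(s)=t$, then
$\phi$ is an isomorphism.

{\rm(ii)} Every polystable sheaf of type $v$ underlies a cyclic pair.
\end{lemma}

\begin{proof}
(i) The kernel and image of $\phi$ belong to $\cA$. In the first case the kernel
contains $s$, so it is $\cE$. In the second the image contains $t$, so $\phi$ is
a surjection between torsion-free sheaves of the same rank.

(ii) Write $\cE=\bigoplus\cF_j^{\oplus m_j}$ with the $\cF_j\in\cA$ stable and
pairwise nonisomorphic. By $(*)$ we have
$h^0(\cF_j)=\rk(\cF_j)N/r\geq r\geq m_j$. So we can choose $s$ such that, for
each $j$, its $m_j$ components in $H^0(\cF_j)$ are linearly independent. If $s$
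lay in a proper subobject of $\cE$, it would be killed by a surjection from $\cE$
onto a simple object of $\cA$, necessarily some $\cF_j$. As
$\Hom(\cE,\cF_j)=k^{m_j}$, this would be a nontrivial linear relation among those
components.
\end{proof}

\begin{lemma}\label{space}
The isomorphism classes of cyclic pairs are the points of a smooth projective
scheme $P$ of pure dimension $d:=e+N-N^2$. There is a morphism $P\to M$ sending
$(\cE,s)$ to $[\cE]$. There is a $P$-flat coherent sheaf $\cU$ on $P\times S$
with a section $\tau$, restricting over each point of $P$ to the corresponding
pair.
\end{lemma}

\begin{proof}
A point $(\rho,u)$ of $Q\times V$ defines a sheaf $\cE$ of type $v$ with a
section $s=\rho(u)$, and the $G$-orbits are the isomorphism classes of such
pairs. The scalars act trivially on $Q$ and with weight one on $V$, so
$(Q\times V)\git G=M$. We apply (B) to $Q\times V$ over the affine open subsets
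of $M$. Note that a limit along a one-parameter subgroup stays in the same fiber
over $M$.

Suppose that $(\cE,s)$ is cyclic and that $\lambda(z)\cdot(\rho,u)$ has a limit
in $Q\times V$. By (A), each $\cE_a/\cE_{a+1}$ is a direct summand of a sheaf of
type $v$, so it belongs to $\cA$, and its space of sections is $V_a$. Hence
$\cE_0\in\cA$. Also $u\in\bigoplus_{a\geq0}V_a$, so $s\in H^0(\cE_0)$. Therefore
$\cE_0=\cE$, and $V_a=0$ for $a<0$. Thus $w(\lambda)>0$ unless $\lambda$ is
trivial, and $(\rho,u)$ is stable. Its stabilizer is defined by the linear
equations $g(\ker\rho)\subset\ker\rho$ and $gu=u$. A solution $g$ is an
endomorphism of $\cE$ such that $g-1$ kills $s$, so $g=1$ by
Lemma~\ref{cyclic}(i). Hence the stabilizer is trivial as a scheme.

Suppose instead that $s\in H^0(\cE')$ for some $\cE'\subsetneq\cE$ in $\cA$. Let
$V_0=H^0(\cE')\subset V$, and let $V_{-1}$ be a complement. The sheaf
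$\cE'\oplus\cE/\cE'$ is of type $v$, so $(*)$ and (A) show that this grading has
a limit in $Q\times V$, with that underlying sheaf. Since
$w(\lambda)=-h^0(\cE/\cE')<0$, the point $(\rho,u)$ is not semistable.

So the semistable locus $U\subset Q\times V$ is the locus of cyclic pairs. The
quotients given by (B) glue to a relative Proj $P$, projective over $M$, and
$U\to P$ is a principal $G$-bundle. By Lemma~\ref{smooth}, $P$ is smooth of pure
dimension $e+N-N^2$. The universal quotient sheaf on $U\times S$ is
$G$-equivariant and its section $\rho(u)$ is invariant, so both descend to
$P\times S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pairs}]
By Lemma~\ref{space} it remains to show that $P$ is connected. Let $p$ and $q$ be
the projections of $P\times S$ onto $P$ and $S$. Fix a point $x=(\cE,s)$ of $P$.
Extend $s$ to a basis $s=s_1,s_2,\dots,s_N$ of $H^0(\cE)$, and let $\cK$ be the
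kernel of the resulting surjection $\cO_S^{\oplus N}\to\cE$. By $(*)$,
Lemma~\ref{smooth} and base change,
\[
\cB=p_*\cU\qquad\text{and}\qquad\cC_x=p_*(\cU\otimes q^*\cK^\vee)
\]
are vector bundles of ranks $N$ and $e$, and the higher direct images vanish.
Their fibers at $y=(\cF,t)$ are $H^0(\cF)$ and $\Hom(\cK,\cF)$. The inclusion
$\cK\subset\cO_S^{\oplus N}$ induces a map $\alpha\colon\cB^{\oplus N}\to\cC_x$,
and on the fiber at $y$ we have
\[
\ker\alpha_y=\{(\phi(s_1),\dots,\phi(s_N)) : \phi\in\Hom(\cE,\cF)\}.
\]
By Lemma~\ref{cyclic}(i), an element of this kernel with first entry $0$ is zero.
So $\alpha$ embeds $0\oplus\cB^{\oplus(N-1)}$ as a subbundle of $\cC_x$, and the
quotient $\cW_x$ is a vector bundle of rank $e-N(N-1)=d$.

Let $\sigma_x$ be the image of $\alpha(\tau,0,\dots,0)$ in $H^0(\cW_x)$. It
vanishes at $y$ exactly when $\ker\alpha_y$ has an element with first entry $t$,
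that is, when $\phi(s)=t$ for some $\phi$. By Lemma~\ref{cyclic}(i) this happens
exactly when $y=x$.

Let $Y$ be a connected component of $P$. It is a smooth projective variety of
dimension $d$. The top Chern class counts the isolated zeros of a section with
positive multiplicities \cite[Proposition 14.1]{F}, so
\begin{equation}\label{count}
\int_Yc_d(\cW_x)>0\quad\text{if }x\in Y,\qquad\qquad
\int_Yc_d(\cW_x)=0\quad\text{if }x\notin Y.
\end{equation}
On the other hand, the Grothendieck--Riemann--Roch theorem
\cite[Theorem 15.2]{F} gives
\[
\ch(\cW_x)=p_*\Bigl(\ch(\cU)\cdot q^*\bigl(\ch(\cK^\vee)\td(S)\bigr)\Bigr)
-(N-1)\ch(\cB).
\]
Here $x$ enters only through $\ch(\cK)=N-\ch(\cE)$, whose numerical class is
fixed by $v$. Products, pullbacks and pushforwards on smooth projective varieties
respect numerical equivalence, and $c_d$ is a universal polynomial with rational
coefficients in the components of $\ch$. Hence $\int_Yc_d(\cW_x)$ is independent
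of $x\in P$. By (\ref{count}), every $x$ lies in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The scheme $Q$ is smooth by Lemma~\ref{smooth}. Rings of invariants of normal
rings are normal, so $M$ is normal by (A). The scheme $M^s$ is smooth because a
principal bundle over it is open in $Q$. Every point of $M$ is represented by a
polystable sheaf, so $P\to M$ is surjective by Lemma~\ref{cyclic}(ii). If $M$ is
nonempty, it is therefore irreducible by Proposition~\ref{pairs}.
\end{proof}

\section{The Condition on the Polarization}

This section is not needed for the proof. Walter also shows that his hypothesis
can be met on every birationally ruled surface. This can be seen without
induction on blowups.

\begin{lemma}
Let $S$ be a birationally ruled surface with fiber class $f$, and let $H_0$ be
ample. For $n\gg0$ the class $H=H_0+nf$ is ample and satisfies
$H\cdot K_S<H\cdot(K_S+f)<0$.
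\end{lemma}

\begin{proof}
The class $f$ is nef, so $H$ is ample, and $H\cdot f>0$. By adjunction
$f\cdot(K_S+f)=-2$, so $H\cdot(K_S+f)=H_0\cdot(K_S+f)-2n$.
\end{proof}

The hypothesis of Theorem~\ref{main} is strictly weaker than Walter's. For
example, let $S=C\times\mathbf{P}^1$ with $C$ of genus $g\geq1$, so that the
ruling is unique, and let $C_0=C\times\{0\}$. Then $K_S\equiv-2C_0+(2g-2)f$. The
ample class $H=2C_0+(2g-1)f$ has $H\cdot K_S=-2$ but $H\cdot(K_S+f)=0$.

\end{document}
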